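\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Homeomorphism of continua is universal]{A short proof that homeomorphism of continua is a universal orbit equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Gao proved that homeomorphism of continua is Borel bireducible with a universal orbit equivalence relation. We give a short proof from textbook facts alone. A Baire category argument turns the orbits of any Polish group action into sequences of closed subsets of one compact space, and attaching small stars turns such a sequence into a locally connected continuum. No earlier universality theorem and no $Z$-set theory is used.
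\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{1,2,\dots\}$ and $Q=[0,1]^{\N}$. For a compact metrizable space $K$, let $\KK(K)$ be the space of its closed subsets with the Vietoris topology. A \emph{continuum} is a nonempty compact connected metrizable space. As usual, compacta and continua are regarded as elements of $\KK(Q)$, and $\cong$ denotes homeomorphism.

An \emph{orbit equivalence relation} is one induced by a Borel action of a Polish group on a standard Borel space. It is \emph{universal} if every orbit equivalence relation is Borel reducible to it. We prove the following.

\begin{theorem}\label{main}
Homeomorphism of continua is Borel bireducible with a universal orbit equivalence relation. The reduction to continua can be chosen so that all its values are path-connected and locally connected.
\end{theorem}

\subsection*{Previous results}
Zielinski \cite{Z} proved the corresponding theorem for compacta, using Sabok's theorem on Choquet simplices \cite{S}. Building on his constructions, Chang and Gao \cite{CG} proved Theorem~\ref{main} with path-connected continua, and Cie\'sla \cite{C} obtained locally connected ones. Krupski and Vejnar \cite{KV} simplified and strengthened both results by reducing compacta to absolute retracts.

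The simplest complete proof of the Chang--Gao theorem that we know in the literature has four stages.
\begin{enumerate}
\item The isometry group of the Urysohn space, acting on its own closed subsets, induces a universal relation. This comes from the theory of universal Polish groups and universal actions; see \cite{BK}.
\item Rosendal and Zielinski \cite[Proposition 5]{RZ} reduce this relation to isomorphism of compact structures with one unary and two binary relations. This bypasses \cite{S}. Their proof uses topological $2$-generation of the group and a Roelcke compactification.
\item Zielinski's method \cite{Z} removes the relations in three successive reductions, ending with compacta.
\item Krupski and Vejnar \cite{KV} pass from compacta to continua, using a back-and-forth extension result and the $Z$-set unknotting theorem for the Hilbert cube. The unknotting theorem also gives the upper bound.
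\end{enumerate}

\subsection*{What is new}
The statement of Theorem~\ref{main} is known; the contribution is the proof. It replaces the chain above by two short reductions, starting from an arbitrary Borel action.

The main new point is Proposition~\ref{baire}. In \cite{RZ}, binary relations record the group multiplication on a compactification of the group. We observe that the multiplication need not be recorded at all. \emph{Any} homeomorphism of the compactification that matches certain closed subsets yields the required group element when it is evaluated at one generic point. This makes stages (1) and (2) unnecessary, and leaves no binary relations to remove. A single construction, Proposition~\ref{stars}, then produces the continua. In both the upper and the lower bound, $Z$-set unknotting is replaced by two shears of a torus.

The proof also gives Zielinski's theorem, Cie\'sla's theorem and the existence of a universal orbit equivalence relation. We do not reprove the refinement to absolute retracts.

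For a reader who prefers to assume Zielinski's theorem, as is done in \cite{KV}, Section~\ref{sec:fan} simplifies stage (4) on its own. It reduces compacta to path-connected continua by one explicit formula, with no back-and-forth argument.

\subsection*{Borrowed ideas}
The use of Baire category in a compactification of the group comes from \cite{RZ}. The sets $A_n(x)$ below adapt the Becker--Kechris construction of a universal $G$-space \cite[\S2.6]{BK}. Marking closed sets by stars of different valence was suggested, without details, in \cite{Z}, and variants appear in \cite{C,KV}. The shears are Klee's trick \cite{Kl}. Matching two sequences by the Schr\"oder--Bernstein theorem is Halmos's proof \cite{H} of a lemma of von Neumann.

\subsection*{Background}
For compact metrizable $K$, the group $\Homeo(K)$ is Polish and acts continuously on $\KK(K)$. The Borel sets of $\KK(K)$ are generated by the sets $\{A:A\cap V\ne\emptyset\}$ with $V$ open. Apart from this and elementary general topology, we use four standard facts.
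\begin{itemize}
\item[(F1)] A Polish group has a compatible left-invariant metric $d\le1$ \cite[9.1]{Ke}.
\item[(F2)] If $X$ is standard Borel, $B\subseteq X\times K$ is Borel and $V\subseteq K$ is open, then $\{x:B_x\cap V\text{ is nonmeager}\}$ is Borel \cite[16.1]{Ke}.
\item[(F3)] There are Borel maps $s_k:\KK(K)\setminus\{\emptyset\}\to K$ such that $\{s_k(A):k\in\N\}$ is a dense subset of $A$ for each $A$ \cite[12.13]{Ke}.
\item[(F4)] If $\alpha,\beta:N\to N$ are injections, there is a permutation $\sigma$ of $N$ such that each $i$ satisfies $\sigma(i)=\alpha(i)$ or $i=\beta(\sigma(i))$. This is what the usual proof of the Schr\"oder--Bernstein theorem gives.
\end{itemize}

\section{The torus and the upper bound}\label{sec:torus}

Let $T=(\mathbb R/2\mathbb Z)^{\N}$, a compact group containing $Q$, and let $M=T\times T$. Then $M$ is a path-connected, locally connected continuum. It has no cut points: $M\setminus\{(s_0,t_0)\}$ is the union of the connected sets $(\{s\}\times T)\cup(T\times\{t\})$ with $s\neq s_0$ and $t\ne t_0$, and any two of these meet. Regard $Q$ as a subset of $M$ via $q\mapsto(q,0)$.

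\begin{lemma}\label{klee}
Every homeomorphism $f:A\to B$ between closed subsets of $Q$ extends to a homeomorphism of $M$.
\end{lemma}

\begin{proof}
By Tietze's theorem, applied in each coordinate, $f$ and $f^{-1}$ extend to continuous maps $u,v:T\to Q\subseteq T$. The maps
\[
(s,t)\mapsto(s,t+u(s)),\qquad (s,t)\mapsto(s-v(t),t),\qquad (s,t)\mapsto(t,s)
\]
are homeomorphisms of $M$. For $a\in A$, applying them in this order gives
\[
(a,0)\mapsto(a,f(a))\mapsto(0,f(a))\mapsto(f(a),0).\qedhere
\]
\end{proof}

Let $E_M$ be the orbit equivalence relation of $\Homeo(M)$ acting on $\KK(M)$. By Lemma~\ref{klee}, \emph{the inclusion $\KK(Q)\to\KK(M)$ reduces homeomorphism to $E_M$.}

\section{From orbits to sequences of closed sets}

For a nonempty compact metrizable space $K$, let $\mathcal S(K)$ be the space of sequences $\vec A=(A_n)\in\KK(K)^{\N}$ with $A_1=K$. Write $\vec A\sim\vec A'$ if there is $\varphi\in\Homeo(K)$ with $\varphi(A_n)=A'_n$ for all $n$.

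\begin{prop}\label{baire}
Let a Polish group $G$ act in a Borel way on a standard Borel space $X$. There are a compact metrizable space $K$ and a Borel map $x\mapsto\vec A(x)\in\mathcal S(K)$ such that $Gx=Gy$ if and only if $\vec A(x)\sim\vec A(y)$.
\end{prop}

\begin{proof}
\emph{The space $K$.} Take $d$ as in (F1). The $1$-Lipschitz functions $G\to[0,1]$ form a compact space under pointwise convergence, and it is metrizable because $G$ is separable. The group acts on it by homeomorphisms, via $(hf)(g)=f(h^{-1}g)$. The map $g\mapsto d(g,\cdot)$ is continuous, injective and equivariant. It is an embedding, because $d(g_k,\cdot)\to d(g,\cdot)$ implies $d(g_k,g)\to0$.

Identify $G$ with its image and let $K$ be its closure. Every left translation of $G$ extends to a homeomorphism of $K$. Being Polish and dense, $G$ is a dense $G_\delta$ subset of $K$.

\emph{The map.} For a Borel set $B\subseteq K$, let $B^*$ be the set of points all of whose neighborhoods meet $B$ in a nonmeager set. The operation $B\mapsto B^*$ commutes with homeomorphisms of $K$. There is an open set $O$ with $B\mathbin\triangle O$ meager, and then $B^*=\overline O$ by the Baire category theorem. Hence $B^*$ is closed, $B\mathbin\triangle B^*$ is meager, and an open set $V$ meets $B^*$ exactly when $B\cap V$ is nonmeager.

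Choose Borel sets $U_1=X,U_2,U_3,\dots$ separating the points of $X$, and put
\[
B_n(x)=\{g\in G:g^{-1}x\in U_n\},\qquad A_n(x)=B_n(x)^*.
\]
Then $B_1(x)=G$ and $A_1(x)=K$. The set $\{(x,g):g\in B_n(x)\}$ is Borel in $X\times K$, so $x\mapsto A_n(x)$ is Borel by (F2).

\emph{It is a reduction.} If $y=hx$, then $B_n(y)=hB_n(x)$, so $A_n(y)=hA_n(x)$ for all $n$.

Conversely, suppose that $\varphi\in\Homeo(K)$ maps each $A_n(x)$ onto $A_n(y)$. Then each set $\varphi(B_n(x))\mathbin\triangle B_n(y)$ is meager. Choose $k\in G$ outside all these sets, and let $g=\varphi^{-1}(k)$. The case $n=1$ shows that $g\in G$. For every $n$ we then have
\[
g^{-1}x\in U_n\iff k^{-1}y\in U_n .
\]
Hence $g^{-1}x=k^{-1}y$, and $Gx=Gy$.
\end{proof}

\section{From sequences of closed sets to continua}\label{sec:stars}

Let $D\subseteq\mathbb C$ be the closed unit disc, and identify $M$ with $M\times\{0\}\subseteq M\times D$. Call a closed set $Z\subseteq M\times D$ \emph{radial} if it contains $M$ and $(m,z)\in Z$ implies $(m,tz)\in Z$ for $0\le t\le1$. A radial set is a path-connected continuum. It is locally connected at each point of $M$, since $Z\cap(W\times\{|z|<\varepsilon\})$ is connected whenever $W\subseteq M$ is connected.

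\begin{prop}\label{stars}
Let $K$ be a nonempty compact metrizable space. There is a Borel map $Z:\mathcal S(K)\to\KK(M\times D)$, whose values are path-connected, locally connected continua, such that $\vec A\sim\vec A'$ if and only if $Z(\vec A)\cong Z(\vec A')$.
\end{prop}

\begin{proof}
\emph{Construction.} Fix a compatible metric $\rho$ on $K$. Embed $K\times[0,1]$ in $Q\subseteq M$, and identify $K$ with $K\times\{0\}$. Partition $\N$ into infinite sets $N_1,N_2,\dots$. For $i\in N_n$ let
\[
S_i=\{z\in\mathbb C:z^{n+1}\in[0,1]\},
\]
a star with center $0$ and $n+1$ legs of length $1$.

Given $\vec A$, let $I=\bigcup\{N_n:A_n\ne\emptyset\}$. For each nonempty $A_n$, let $(a_i)_{i\in N_n}$ list the points $s_k(A_n)$ from (F3) in a fixed order, with each $k$ used infinitely often. For $i\in I$ put $p_i=(a_i,1/i)\in K\times[0,1]$. These points are distinct. Writing $P_n=\{p_i:i\in I\cap N_n\}$, we have
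\begin{equation}\label{acc}
A_n\text{ is the set of accumulation points of }P_n .
\end{equation}
Attach a star of radius $1/i$ at each $p_i$:
\[
Z=Z(\vec A)=M\cup\bigcup_{i\in I}\bigl(\{p_i\}\times\tfrac1iS_i\bigr).
\]
Since the radii tend to $0$, the set $Z$ is closed, and each leg minus its center is open in $Z$. So $Z$ is radial and is locally connected off $M$ as well. Thus $Z$ is a path-connected, locally connected continuum.

An open set meets $Z$ exactly when it meets $M$ or meets the $i$th star for some $i\in I$. The condition $i\in I$ is Borel in $\vec A$, and meeting the $i$th star is an open condition on the Borel function $a_i$. So $\vec A\mapsto Z(\vec A)$ is Borel. Below, primes denote the objects built from $\vec A'$.

\emph{$Z\cong Z'$ implies $\vec A\sim\vec A'$.} Recall that $M$ has no cut points. Removing a point of $P_n$ from $Z$ therefore leaves exactly $n+2\geq3$ components, namely $n+1$ half-open legs and the rest. Removing a point of $M$ other than the $p_i$ leaves one component. Removing a point outside $M$ leaves at most two. So a homeomorphism $Z\to Z'$ maps each $P_n$ onto $P_n'$, and by \eqref{acc} it maps each $A_n$ onto $A_n'$. Its restriction to $A_1=K$ witnesses $\vec A\sim\vec A'$.

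\emph{$\vec A\sim\vec A'$ implies $Z\cong Z'$.} Let $\varphi$ witness $\vec A\sim\vec A'$. Then $I=I'$. Fix $n$ with $A_n\neq\emptyset$. The sequences $(\varphi(a_i))_{i\in N_n}$ and $(a'_j)_{j\in N_n}$ lie in $A_n'$, and each of them clusters at every point of $A_n'$. So we can recursively choose strictly increasing maps $\alpha,\beta:N_n\to N_n$ with
\[
\rho\bigl(\varphi(a_i),a'_{\alpha(i)}\bigr)<1/i,\qquad
\rho\bigl(\varphi(a_{\beta(j)}),a'_j\bigr)<1/j .
\]
Apply (F4) on each such $N_n$. This gives a permutation $\sigma$ of $I$ with $S_{\sigma(i)}=S_i$ and
\begin{equation}\label{match}
\rho\bigl(\varphi(a_i),a'_{\sigma(i)}\bigr)<\max\{1/i,\,1/\sigma(i)\}.
\end{equation}
The right side tends to $0$ as $i\to\infty$, because $\sigma$ is injective.

Extend $\varphi$ by $p_i\mapsto p'_{\sigma(i)}$ to a bijection between the compact sets $K\cup\{p_i:i\in I\}$ and $K\cup\{p'_i:i\in I\}$. The points $p_i$ are isolated in the first set. If $p_{i_k}\to a\in K$, then $i_k\to\infty$ and $a_{i_k}\to a$, so $p'_{\sigma(i_k)}\to\varphi(a)$ by \eqref{match}. The bijection is thus continuous, hence a homeomorphism. By Lemma~\ref{klee} it extends to some $h\in\Homeo(M)$.

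Finally, extend $h$ to a bijection $Z\to Z'$ by
\[
(p_i,\,z/i)\mapsto\bigl(p'_{\sigma(i)},\,z/\sigma(i)\bigr)\qquad(i\in I,\ z\in S_i).
\]
Its first coordinate is the continuous map $(m,w)\mapsto h(m)$. Its second coordinate is a sum over $i\in I$ of continuous functions, where the $i$th vanishes off the $i$th star and is bounded by $1/\sigma(i)$. The stars are disjoint, so the sum converges uniformly. The bijection is therefore continuous, and it is a homeomorphism by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Compose the maps of Propositions~\ref{baire} and~\ref{stars}, and apply a fixed embedding of $M\times D$ into $Q$. This Borel reduces any orbit equivalence relation to homeomorphism of continua, with path-connected, locally connected values. In particular, it applies to $E_M$. By Section~\ref{sec:torus}, homeomorphism of continua, and indeed of all compacta, is Borel reducible to $E_M$. So the two relations are Borel bireducible, and $E_M$ is universal.
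\end{proof}

\section{A direct reduction from compacta to continua}\label{sec:fan}

The proof above is complete. We add a second reduction, which uses only Lemma~\ref{klee} and the first paragraph of Section~\ref{sec:stars}. Let $C$ be a Cantor set in the unit circle, and let $F=\{tc:0\le t\le1,\ c\in C\}$ be the Cantor fan.

\begin{prop}\label{fan}
The map
\[
A\longmapsto Y(A)=M\cup(A\times F)\subseteq M\times D\qquad(A\in\KK(Q))
\]
is a continuous reduction from homeomorphism of compacta to homeomorphism of path-connected continua.
\end{prop}

\begin{proof}
The map is continuous because products and unions are continuous operations on compact sets. Each $Y(A)$ is radial, so it is a path-connected continuum that is locally connected at the points of $M$.

If $A\cong B$, Lemma~\ref{klee} gives $h\in\Homeo(M)$ with $h(A)=B$, and $h\times\mathrm{id}$ maps $Y(A)$ onto $Y(B)$.

For the converse, consider the continuous map $(a,z)\mapsto z/|z|$ from the open set $Y(A)\setminus M$ to $C$. It is nonconstant on every nonempty open subset, so no such subset is connected. Hence $M$ is exactly the set of points at which $Y(A)$ is locally connected. The boundary of this set in $Y(A)$ is $A$. So every homeomorphism $Y(A)\to Y(B)$ maps $A$ onto $B$.
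\end{proof}

Zielinski's theorem \cite[Theorem 1]{Z} states that every orbit equivalence relation is Borel reducible to homeomorphism of compacta. If it is taken as known, then Section~\ref{sec:torus} and Proposition~\ref{fan} already prove the Chang--Gao theorem, including its path-connected form.

\end{document}
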